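\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\centerline{\Large{\bf Matrix Jensen inequalities with a single unitary}}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Bourin and Lee asked which convex functions $f$ satisfy $f((A+B)/2)\le (M+VMV^*)/2$ for some unitary $V$, where $M=(f(A)+f(B))/2$. In their two examples, $|t|$ and $t_+$, the unitary commutes with $A+B$. We determine all the functions for which such a unitary exists: they are the largest eigenvalues of the operator convex functions with values in the real symmetric $2\times2$ matrices. More generally, largest eigenvalues of $m\times m$ operator convex functions are characterized by a Jensen inequality with $m$ terms, the case $m=1$ being the theorem of Davis and Choi. We also exhibit a convex function for which no unitary at all will do.
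\end{abstract}

{\bf AMS} classification: 47A63; 15A42; 26A51\\

\vspace{1cm}
{\bf 1. Introduction}\\

We write ${\cal M}_n$ for the algebra of complex matrices of order $n$ and ${\cal H}_n$ for its Hermitian part. The letter $J$ always denotes an open interval, possibly unbounded, and ${\cal H}_n(J)$ consists of the Hermitian matrices whose eigenvalues lie in $J$. The eigenvalues of $A\in{\cal H}_n$ are $\lambda_1(A)\ge\cdots\ge\lambda_n(A)$. Inner products are linear in the second variable. Divided differences are denoted by $f[x,x']$ and $f[x,x',y]$, with $f[x,x]=f'(x)$.

A real function $f$ on $J$ is operator convex if $A\mapsto f(A)$ is convex on every ${\cal H}_n(J)$. We say that a matrix valued function $G:J\to{\cal H}_m$ is operator convex if the scalar function $t\mapsto\langle\xi,G(t)\xi\rangle$ is operator convex for each vector $\xi$. By the work of Davis [7] and Choi [6], a scalar function $f$ is operator convex exactly when
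\begin{equation}
f(\Phi(A))\le\Phi(f(A)) \label{choi}
\end{equation}
for all unital positive linear maps $\Phi$ between matrix algebras and all Hermitian $A$ with spectrum in $J$.

For a function which is merely convex, (\ref{choi}) has substitutes involving unitary orbits, see [4], [1] and the survey [5]. Given $A,B\in{\cal H}_n(J)$, put
\begin{equation}
X=\frac{A+B}{2},\qquad M=\frac{f(A)+f(B)}{2}. \label{XM}
\end{equation}
Bourin [4] proved that $f(X)\le(UMU^*+VMV^*)/2$ for two suitable unitaries $U,V$. Bourin and Lee [5, Section 2.2] noticed that one may take $U=I$ for the functions $|t|$ and $t_+$, so that
\begin{equation}
f(X)\le\frac{M+VMV^*}{2}, \label{BL}
\end{equation}
and they asked for a characterization of the convex functions with this property.

In both examples $V$ is a function of $X$. The commutation of $V$ with $X$ has a simple meaning. Jensen's inequality is not affected by adding an affine function to $f$, whereas (\ref{BL}) for $f(t)+\alpha t+\beta$ reads
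$$
f(X)+\frac{\alpha}{2}(X-VXV^*)\le\frac{M+VMV^*}{2}.
$$
So a unitary satisfying (\ref{BL}) continues to do so for all $\alpha,\beta$ if and only if it commutes with $X$.

We solve the problem of Bourin and Lee in this invariant form. The functions which occur are exactly
$$
f(t)=p(t)+|g(t)|,
$$
where $p$ is real, $g$ is complex, and $p+{\rm Re}(\zeta g)$ is operator convex whenever $|\zeta|=1$. Section 2 contains this statement, its analogue with $m$ terms, and the proof of the inequalities. The converses, which are the main point, are proved in Section 3. In Section 4 the answer is made explicit on the real line.

Section 5 concerns (\ref{BL}) with no restriction on $V$. There we do not obtain a complete characterization. We show that this property fails for a convex function with two corners, and that every Lipschitz convex function acquires it after the addition of a linear term.\\

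{\bf 2. Jensen inequalities for largest eigenvalues}\\

Our main result is:\\

{\bf Theorem 2.1.} {\it For a convex function $f$ on $J$ the following are equivalent.

{\rm (i)} For all $n$ and all $A,B\in{\cal H}_n(J)$, inequality {\rm (\ref{BL})} holds with a unitary $V$ commuting with $A+B$.

{\rm (ii)} For every unital positive map $\Phi:{\cal M}_d\to{\cal M}_n$ and every $A\in{\cal H}_d(J)$ there is a unitary $V$, commuting with $\Phi(A)$, such that
$$
f(\Phi(A))\le\frac{\Phi(f(A))+V\Phi(f(A))V^*}{2}.
$$

{\rm (iii)} $f=p+|g|$ for some $p:J\to\mathbb{R}$ and $g:J\to\mathbb{C}$ such that $p+{\rm Re}(\zeta g)$ is operator convex for every complex number $\zeta$ of modulus one.

\noindent
In that case one can take for $V$ a unitary factor in the polar decomposition of $g(\Phi(A))$.}\\

The examples of [5] correspond to $(p,g)=(0,t)$ and $(p,g)=(t/2,t/2)$, and (\ref{choi}) corresponds to $g=0$. A real $g$ gives the maximum of two arbitrary operator convex functions. Complex choices give, for instance, $\sqrt{1+t^2}$ and $t^2+\sqrt{1+t^4}$.

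Observe that $p+|g|$ is the largest eigenvalue of
\begin{equation}
G=\begin{pmatrix}p+{\rm Re}\,g&{\rm Im}\,g\\ {\rm Im}\,g&p-{\rm Re}\,g\end{pmatrix},\label{G2}
\end{equation}
and that every real symmetric $2\times2$ matrix has this form. The quadratic form of $G$ at $(\cos\varphi,\sin\varphi)$ equals $p+{\rm Re}(e^{-2i\varphi}g)$. At a complex vector it is the sum of its values at the real and imaginary parts. Hence (iii) says that $f=\lambda_1(G)$ for an operator convex $G$ with real symmetric $2\times2$ values. There is a companion theorem for each size.\\

{\bf Theorem 2.2.} {\it Let $m\ge1$. For a convex function $f$ on $J$ the following are equivalent.

{\rm (i)} For all $n$ and all $A,B\in{\cal H}_n(J)$ there are matrices $Z_1,\dots,Z_m$, commuting with $A+B$, such that, in the notation {\rm (\ref{XM})},
$$
\sum_{k=1}^mZ_k^*Z_k=I\quad\mbox{and}\quad f(X)\le\sum_{k=1}^mZ_k^*MZ_k.
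$$

{\rm (ii)} There are functions $z_1,\dots,z_m:J\to\mathbb{C}$ with $\sum|z_k|^2=1$ such that
$$
f(\Phi(A))\le\sum_{k=1}^m z_k(\Phi(A))^*\,\Phi(f(A))\,z_k(\Phi(A))
$$
for every unital positive map $\Phi:{\cal M}_d\to{\cal M}_n$ and every $A\in{\cal H}_d(J)$.

{\rm (iii)} $f(t)=\lambda_1(G(t))$ for some operator convex function $G:J\to{\cal H}_m$.}\\

For $m=1$ this is the Davis--Choi theorem. It is essential that $m$ does not depend on $n$, since for any convex $f$ the $n$ rank one projections onto an eigenbasis of $X$ satisfy the relations in (i).

For $G:J\to{\cal H}_m$ and a Hermitian matrix with spectral decomposition $A=\sum_a aE_a$, set $G(A)=\sum_aG(a)\otimes E_a$. We need a matrix valued form of (\ref{choi}).\\

{\bf Lemma 2.3.} {\it If $G$ is operator convex, $\Phi$ is a unital positive map and $A\in{\cal H}_d(J)$, then
$$
G(\Phi(A))\le\sum_aG(a)\otimes\Phi(E_a).
$$}

{\bf Proof.} Fix $t_0\in J$ and let $S$ be the compact set of those real $s$ for which $1-s(t-t_0)>0$ on $J$. The classical representation theorem ([9], [2]; see also [3, Chapter V]) states that the operator convex functions on $J$ are the functions
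$$
\alpha+\beta t+\int_S k_s(t)\,d\mu(s),\qquad k_s(t)=\frac{(t-t_0)^2}{1-s(t-t_0)},
$$
with $\alpha,\beta$ real and $\mu$ a finite positive measure. The moments of $\mu$ are Taylor coefficients at $t_0$. Therefore the measure attached to $\langle\xi,G(t)\xi\rangle$ is a Hermitian quadratic form in $\xi$, and polarization gives
$$
G(t)=G_0+tG_1+\int_S k_s(t)R(s)\,d\nu(s)
$$
with a positive measure $\nu$ and positive semidefinite matrices $R(s)$. The difference between the two sides in the lemma is then
$$
\int_S R(s)\otimes\{\Phi(k_s(A))-k_s(\Phi(A))\}\,d\nu(s),
$$
which is positive semidefinite by (\ref{choi}). \qquad $\Box$\\

{\bf Proof of (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) in both theorems.} We begin with Theorem 2.2. For each $t\in J$ choose a unit eigenvector $z(t)=(z_1(t),\dots,z_m(t))$ of $G(t)$ for the eigenvalue $f(t)$. Write $X=\Phi(A)$ and $M=\Phi(f(A))$, and let $W$ be the column with blocks $z_1(X),\dots,z_m(X)$. Diagonalizing $X$ we see that $W^*G(X)W=f(X)$. Since $G(a)\le f(a)I$ and $\Phi(E_a)\ge0$, Lemma 2.3 yields $G(X)\le I\otimes M$. Thus
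$$
f(X)\le W^*(I\otimes M)W=\sum_kz_k(X)^*Mz_k(X).
$$

For Theorem 2.1 use the function (\ref{G2}) and write $g=e^{2i\theta}|g|$ with $\theta$ real. We may take $z=(\cos\theta,\sin\theta)$. With $\Theta=\theta(X)$ we obtain
$$
f(X)\le\cos\Theta\,M\cos\Theta+\sin\Theta\,M\sin\Theta
=\frac{e^{-i\Theta}Me^{i\Theta}+e^{i\Theta}Me^{-i\Theta}}{2}.
$$
Conjugation by $e^{i\Theta}$ fixes $f(X)$ and gives (ii) with $V=e^{2i\Theta}$. Note that $g(X)=V|g(X)|$.

In either theorem, (i) follows by applying (ii) to $A\oplus B$ and to the map which averages the two diagonal blocks. \qquad $\Box$\\

{\bf 3. Converse of the Jensen inequalities}\\

Here we prove (i) $\Rightarrow$ (iii). The two theorems are treated together. In the whole section $f$ satisfies either (i) of Theorem 2.1, and then ${\cal E}=\mathbb{R}^2$ and $m=2$, or (i) of Theorem 2.2, and then ${\cal E}=\mathbb{C}^m$. Let $\Omega$ be the set of points where $f$ is differentiable. Its complement in $J$ is countable.

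We start from second order perturbations, as in Kraus' study of operator convexity [9].\\

{\bf Lemma 3.1.} {\it Let $x_1,\dots,x_n$ and $y_1,\dots,y_N$ be points of $\Omega$, repetitions being allowed, with $x_i\ne y_k$ for all $i,k$. Let $H=(h_{ik})$ be a real $n\times N$ matrix. Then there are unit vectors $u_1,\dots,u_n\in{\cal E}$ such that
\begin{equation}
\left[\,\sum_{k=1}^Nh_{ik}h_{jk}\,f[x_i,x_j,y_k]\,\langle u_i,u_j\rangle\right]_{i,j=1}^n\ge0.\label{kraus}
\end{equation}}

{\bf Proof.} As $f$ is convex, $f[x',x'']\to f'(x)$ when $x',x''\in\Omega$ tend to $x\in\Omega$. By compactness of the unit sphere of ${\cal E}$, we may therefore assume that the $x_i$ are distinct. Let $D={\rm diag}(x_i)$, $Y={\rm diag}(y_k)$ and, for small $\varepsilon>0$,
$$
A=\begin{pmatrix}D&\varepsilon H\\ \varepsilon H^*&Y\end{pmatrix},\qquad
B=\begin{pmatrix}D&-\varepsilon H\\ -\varepsilon H^*&Y\end{pmatrix}.
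$$
Then $X=D\oplus Y$, and $M$ is the block diagonal part of $f(A)$. Denote by $(m_{ij})$ its first block.

An eigenvalue $\lambda$ of $A$ close to the spectrum of $D$ is an eigenvalue of $D+\varepsilon^2H(\lambda-Y)^{-1}H^*$, and similarly near the spectrum of $Y$. So every eigenvalue of $A$ is within $O(\varepsilon^2)$ of some $x_i$ or $y_k$. If $q$ is a polynomial with the same values and first derivatives as $f$ at these points, it follows that $f(A)=q(A)+o(\varepsilon^2)$. Expanding the powers of $A$, and using $q[x_i,x_j,y_k]=f[x_i,x_j,y_k]$, we get
\begin{equation}
m_{ij}=f(x_i)\delta_{ij}+\varepsilon^2\sum_kh_{ik}h_{jk}f[x_i,x_j,y_k]+o(\varepsilon^2).\label{exp}
\end{equation}

Each $x_i$ is a simple eigenvalue of $X$. Hence a matrix commuting with $X$ is block diagonal, and its first block is diagonal. We claim that
\begin{equation}
f(D)\le\big[\,m_{ij}\langle u_i,u_j\rangle\,\big]\label{schur}
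\end{equation}
for some unit vectors $u_i\in{\cal E}$ depending on $\varepsilon$. For Theorem 2.2, let the coordinates of $u_i$ be the $i$-th diagonal entries of $Z_1,\dots,Z_m$. For Theorem 2.1, write the first block of $V$ as $T^2$, where $T$ is a diagonal unitary whose entries have arguments $\theta_1,\dots,\theta_n$. Multiply the first block of (\ref{BL}) by $T^*$ on the left and by $T$ on the right. This gives $f(D)\le[m_{ij}\cos(\theta_i-\theta_j)]$, which is (\ref{schur}) with $u_i=(\cos\theta_i,\sin\theta_i)$.

Now insert (\ref{exp}) in (\ref{schur}), divide by $\varepsilon^2$, and let $\varepsilon\to0$ along a sequence for which the $u_i$ converge. \qquad $\Box$\\

The vectors of Lemma 3.1 depend on all the data, and only the sum over $k$ is known to be positive. We need one family of vectors which serves for each $y$ separately. It is obtained by letting the rows of $H$ run through all choices of signs.\\

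{\bf Lemma 3.2.} {\it Let $x_1,\dots,x_n$ and $y_1,\dots,y_r$ be distinct points of $\Omega$. Then there are unit vectors $w_1,\dots,w_n\in{\cal E}$ such that
$$
\big[\,f[x_i,x_j,y_s]\,\langle w_i,w_j\rangle\,\big]_{i,j=1}^n\ge0,\qquad s=1,\dots,r.
$$}

{\bf Proof.} Let $\kappa$ be the maximum of the numbers $|f[x_i,x_j,y_s]|$. Fix an integer $L\ge1$, put $N=rL$, and let $y(1),\dots,y(N)$ be a list in which each $y_s$ occurs $L$ times. Apply Lemma 3.1 to this list, with rows indexed by the pairs $(i,\omega)$, $1\le i\le n$, $\omega\in\{-1,1\}^N$. The point attached to $(i,\omega)$ is $x_i$, and the corresponding row of $H$ is $\omega$. We obtain unit vectors $u_i(\omega)\in{\cal E}$.

Let $\mathbb{E}$ denote the average over $\omega$. For each $i$, one of the $m$ coordinates of $u_i(\omega)$, say $a_i(\omega)$, satisfies $\mathbb{E}|a_i|^2\ge1/m$. Set
$$
F_i(\omega)=\overline{a_i(\omega)}\,u_i(\omega),\qquad v_i=\mathbb{E}F_i,\qquad F_i^{kl}=\mathbb{E}(\omega_k\omega_lF_i).
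$$
Then $v_i\in{\cal E}$, $1/m\le\Vert v_i\Vert\le1$, and $F_i^{ll}=v_i$.

Fix an index $l$ and $c\in\mathbb{C}^n$. Evaluating the positive form (\ref{kraus}) at the vector with coordinates $2^{-N}c_i\,\omega_l\,\overline{a_i(\omega)}$ gives
$$
\sum_{k=1}^N\sum_{i,j=1}^n\overline{c_i}c_j\,f[x_i,x_j,y(k)]\,\langle F_i^{kl},F_j^{kl}\rangle\ge0.
$$
By the Cauchy--Schwarz inequality, the $k$-th term has modulus at most $\kappa\Vert c\Vert^2\sum_i\Vert F_i^{kl}\Vert^2$. Isolating the term $k=l$, we find
\begin{equation}
\big[\,f[x_i,x_j,y(l)]\,\langle v_i,v_j\rangle\,\big]\ge-\kappa\,\eta_l\,I,
\qquad \eta_l=\sum_{k\ne l}\sum_{i=1}^n\Vert F_i^{kl}\Vert^2.\label{err}
\end{equation}
The functions $\omega_k\omega_l$, $k<l$, are orthonormal and $\Vert F_i(\omega)\Vert\le1$. So Bessel's inequality shows that $\sum_l\eta_l\le2n$. Consequently, for each $s$, one of the $L$ indices $l$ with $y(l)=y_s$ has $\eta_l\le2n/L$. The vectors $v_i$ do not depend on $l$, so (\ref{err}) yields
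$$
\big[\,f[x_i,x_j,y_s]\,\langle v_i,v_j\rangle\,\big]\ge-\frac{2n\kappa}{L}\,I,\qquad s=1,\dots,r.
$$
Let $L\to\infty$ along a subsequence for which the $v_i$ converge. The limits are nonzero, and normalizing them is a diagonal congruence. \qquad $\Box$\\

The function $G$ will be a limit of Schur complements of affine pencils. Such complements are a familiar source of operator convex and concave functions, see for instance P\'alfia [12].\\

{\bf Proof of (i) $\Rightarrow$ (iii) in both theorems.} Choose in $\Omega$ two disjoint sequences of distinct points $(x_i)$ and $(y_s)$, both dense in $J$. Lemma 3.2 and a diagonal argument provide unit vectors $w_1,w_2,\dots$ in ${\cal E}$ such that
\begin{equation}
\big[\,f[x_i,x_j,y_s]\,\langle w_i,w_j\rangle\,\big]_{i,j=1}^n\ge0\qquad\mbox{for all $n$ and $s$}.\label{all}
\end{equation}
We construct $G$ on the span of the $w_i$. If this span is not ${\cal E}$, we complete $G$ on the orthogonal complement by $\ell(t)I$, where $\ell$ is an affine minorant of $f$. So assume that $w_1,\dots,w_n$ span ${\cal E}$ for $n\ge n_0$, and let $U_n$ be the matrix with these columns.

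Let $\ell_{ij}(t)=f(x_i)+f[x_i,x_j](t-x_i)$. This is the chord of $f$ through $x_i$ and $x_j$, or the tangent if $i=j$. Consider the affine Hermitian pencil
$$
P_n(t)=\big[\,\ell_{ij}(t)\langle w_i,w_j\rangle\,\big]_{i,j=1}^n.
$$
Newton's formula
$$
f(y)-\ell_{ij}(y)=(y-x_i)(y-x_j)f[x_i,x_j,y]
$$
and (\ref{all}) show that
\begin{equation}
P_n(t)\le f(t)\,U_n^*U_n\label{pencil}
\end{equation}
at the points $t=y_s$, hence on all of $J$ by continuity. In particular $Q_n(t)=P_n(t)-I/n$ is negative definite on the kernel of $U_n$. We define $G_n(t)$ by
\begin{equation}
\langle\xi,G_n(t)\xi\rangle=\max\{\langle c,Q_n(t)c\rangle\,:\,c\in\mathbb{C}^n,\ U_nc=\xi\}.\label{def}
\end{equation}
To compute it, let $R$ be a right inverse of $U_n$ and let the columns of $K$ form a basis of $\ker U_n$. Writing $c=R\xi+Kd$ and maximizing over $d$, we get
$$
G_n=R^*Q_nR+R^*Q_nK\,(-K^*Q_nK)^{-1}K^*Q_nR,
$$
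the last term being absent if the kernel is trivial. When ${\cal E}$ is real, all these matrices can be taken real.

Thus $\langle\xi,G_n(t)\xi\rangle=a(t)+b(t)^*C(t)^{-1}b(t)$, where $a$, $b$, $C$ are affine and $C(t)$ is positive definite on $J$. The value of this function at a Hermitian matrix $T$ is given by the same formula, with $b(T)=b_0\otimes I+b_1\otimes T$ and likewise for $a$ and $C$. Since $(b,C)\mapsto b^*C^{-1}b$ is jointly convex [11], $G_n$ is operator convex.

By (\ref{pencil}) and (\ref{def}) we have $G_n(t)\le f(t)I$. Extending $c$ by a zero coordinate in (\ref{def}) gives $G_n(t)\le G_{n+1}(t)$. So $G_n$ converges pointwise to an operator convex function $G$ with $G(t)\le f(t)I$. On the other hand, taking for $c$ the $i$-th basis vector,
$$
\langle w_i,G_n(x_i)w_i\rangle\ge f(x_i)-\frac1n,\qquad n\ge\max\{i,n_0\}.
$$
Hence $\lambda_1(G(x_i))=f(x_i)$ for every $i$. The convex functions $\lambda_1(G)$ and $f$ agree on a dense set, so they agree on $J$. In the case of Theorem 2.1, $G$ is real symmetric, and we read $p$ and $g$ from (\ref{G2}). \qquad $\Box$\\

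Suppose that $f$ is not constant on any subinterval. Then, in (i) of Theorem 2.1, it is enough that $V$ commute with $f(X)$. Indeed $f$ takes each value at most twice, so in the proof of Lemma 3.1 we may arrange that each $f(x_i)$ is a simple eigenvalue of $f(X)$. For such $f$ it is also enough that $V$ depend only on $A+B$: the choice $A=B=X$ gives $f(X)\le Vf(X)V^*$, and the two sides have the same trace.\\

{\bf 4. Functions on the real line and polygonal functions}\\

The operator convex functions on $\mathbb{R}$ are the convex polynomials of degree at most two; this is the case $S=\{0\}$ of the representation recalled in Lemma 2.3. So for $J=\mathbb{R}$ the functions $G$ of Theorem 2.2 are
\begin{equation}
G(t)=G_0+tG_1+t^2G_2,\qquad G_2\ge0,\label{quad}
\end{equation}
with Hermitian coefficients. Here $\lambda_1(G(t))/t^2\to\lambda_1(G_2)$ as $|t|\to\infty$. Hence $G_2=0$ whenever $\lambda_1(G(t))=o(t^2)$. Theorem 2.1 becomes:\\

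{\bf Corollary 4.1.} {\it A convex function $f$ on $\mathbb{R}$ satisfies {\rm (\ref{BL})} for all Hermitian $A,B$, with a unitary commuting with $A+B$, if and only if
$$
f(t)=a_0+a_1t+a_2t^2+|b_0+b_1t+b_2t^2|
$$
for some real $a_j$ and complex $b_j$ with $|b_2|\le a_2$. If in addition $f(t)=o(t^2)$ at infinity, then $a_2=b_2=0$.}\\

Thus, below quadratic growth, the only graphs which occur are lines, angles and branches of hyperbolas. The same growth argument shows that $|t|^r$, $r\ge1$, satisfies Theorem 2.2 for some $m$ only when $r=1$ or $r=2$, and that $e^t$ never does so on $\mathbb{R}$.

For general $m$ the answer can be stated without matrices. We use the theorem of Helton and Vinnikov [8], in the form given in [10]: if $F(t,s)$ is a real polynomial of degree $m$ in which $s^m$ has coefficient one, and $F(t,\cdot)$ has only real roots for each real $t$, then $F(t,s)=\det(sI-G_0-tG_1)$ for some real symmetric $m\times m$ matrices $G_0,G_1$.\\

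{\bf Corollary 4.2.} {\it Let $f$ be convex on $\mathbb{R}$ with $f(t)=o(t^2)$ at infinity. Then $f$ satisfies the conditions of Theorem 2.2 if and only if $f(t)$ is the largest root of $F(t,\cdot)$ for a polynomial $F$ as above.}\\

{\bf Proof.} If (iii) holds, then $G_2=0$ in (\ref{quad}) and we take $F(t,s)=\det(sI-G(t))$. The converse is the theorem just quoted. \qquad $\Box$\\

The classes of Theorem 2.2 increase strictly with $m$, on every interval:\\

{\bf Corollary 4.3.} {\it Let $f$ be a piecewise affine convex function on $J$ with exactly $k$ different slopes. Then $f$ satisfies the conditions of Theorem 2.2 if and only if $k\le m$, and those of Theorem 2.1 if and only if $k\le2$.}\\

{\bf Proof.} Let $\ell_1,\dots,\ell_k$ be the affine pieces of $f$. If $k\le m$, take a diagonal $G$ with these entries, repeated if necessary. Conversely, let $f=\lambda_1(G)$ with $G:J\to{\cal H}_m$ operator convex. Each function $\det(\ell_j(t)I-G(t))$ is analytic on $J$ and vanishes on a subinterval, so it vanishes identically. At a point $t$ where the $\ell_j(t)$ are distinct, $G(t)$ has $k$ distinct eigenvalues. \qquad $\Box$\\

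{\bf 5. Inequalities with an arbitrary unitary}\\

When no condition is put on $V$, inequality (\ref{BL}) amounts to
\begin{equation}
\lambda_j(2f(X)-M)\le\lambda_j(M),\qquad 1\le j\le n.\label{eig}
\end{equation}
Even this does not hold for all convex functions.\\

{\bf Theorem 5.1.} {\it Let
$$
f(t)=-h(t),\qquad h(t)=\min\left\{t,\ \frac{t+99}{100},\ 100\right\}.
$$
There are real symmetric $9\times9$ matrices $A,B$ such that {\rm (\ref{BL})} fails for every unitary $V$.}\\

{\bf Proof.} In $\mathbb{R}^3$ consider the column vectors $e=(0,1,3)/\sqrt{10}$ and $v=(3/10,3,9)$, and put
$$
D={\rm diag}(1/10,\,1401,\,50000),\qquad Y=I+9900\,ee^*,
$$
$$
N=h(Y)-vv^*,\qquad P=D-Y+N.
$$
We have $h(Y)=I+99\,ee^*$ and $\langle v,h(Y)^{-1}v\rangle=99/100$, so $N\ge0$. Next, $P=D-9801\,ee^*-vv^*$ has upper left entry $1/100$. The Schur complement of this entry is ${\rm diag}(1401,50000)-10701\,ee^*$, with $e$ regarded as a vector of $\mathbb{R}^2$. Since
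$$
10701\left(\frac1{14010}+\frac9{500000}\right)<1,
$$
we have $P\ge0$. Finally $h(D)={\rm diag}(1/10,15,100)$ and
$$
\langle v,h(D)^{-1}v\rangle=\frac9{10}+\frac9{15}+\frac{81}{100}>2.
$$
So there are a unit vector $\xi$ and $\delta>0$ with $\langle\xi,(2h(D)-vv^*)\xi\rangle=-\delta$.

For small $\varepsilon>0$ let
$$
A=\begin{pmatrix}D&\varepsilon^{-1}P^{1/2}&\varepsilon^{-1}N^{1/2}\\
\varepsilon^{-1}P^{1/2}&\varepsilon^{-2}I&0\\
\varepsilon^{-1}N^{1/2}&0&-\varepsilon^{-2}I\end{pmatrix},\qquad
K=\begin{pmatrix}0&P^{1/2}&-N^{1/2}\\-P^{1/2}&0&0\\N^{1/2}&0&0\end{pmatrix},
$$
and let $B=\Sigma A\Sigma$, where $\Sigma=I\oplus(-I)\oplus(-I)$. Expansion in $\varepsilon$ gives
$$
e^{-\varepsilon K}(\varepsilon^2A)e^{\varepsilon K}=\big(0\oplus I\oplus(-I)\big)+\varepsilon^2T+O(\varepsilon^3),
$$
where the first diagonal block of $T$ is $D-P+N=Y$. The three diagonal blocks have separated spectra. Hence the off-diagonal blocks can be removed by a further unitary $I+O(\varepsilon^2)$, which changes the diagonal blocks by $O(\varepsilon^4)$. Therefore
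$$
A=W\Big\{(Y+O(\varepsilon))\oplus(\varepsilon^{-2}I+O(1))\oplus(-\varepsilon^{-2}I+O(1))\Big\}W^*
$$
with a unitary $W=I+\varepsilon K+O(\varepsilon^2)$. On the spectrum of the second summand $h$ equals $100$, and on that of the third $h(t)=t$. As $W_{13}=-\varepsilon N^{1/2}+O(\varepsilon^2)$ and $W_{23}=O(\varepsilon^2)$, the diagonal blocks of $h(A)$ satisfy
$$
h(A)_{11}\to h(Y)-N=vv^*,\quad h(A)_{22}\to100\,I,\quad h(A)_{33}=-\varepsilon^{-2}I+O(1).
$$

The matrix $H=(h(A)+h(B))/2$ has the same diagonal blocks as $h(A)$, and $H_{12}=H_{13}=0$. Compressing it to the first two summands, the minimax principle gives $\liminf\lambda_6(H)\ge0$ as $\varepsilon\to0$. On the other hand $X=D\oplus\varepsilon^{-2}I\oplus(-\varepsilon^{-2}I)$. Compressing $2h(X)-H$ to the four-dimensional space spanned by $\xi\oplus0\oplus0$ and the third summand, we get $\limsup\lambda_6(2h(X)-H)\le-\delta$. But (\ref{BL}) means that $2h(X)-H\ge VHV^*$. This is impossible for small $\varepsilon$. \qquad $\Box$\\

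A linear term is enough to restore the inequality.\\

{\bf Proposition 5.2.} {\it Let $f$ be a convex function on $J$ whose slopes lie in $[\alpha,2\alpha]$ for some $\alpha>0$. Then, for every unital positive map $\Phi:{\cal M}_d\to{\cal M}_n$ and every $A\in{\cal H}_d(J)$, there is a unitary $V$ such that
$$
f(\Phi(A))\le\frac{\Phi(f(A))+V\Phi(f(A))V^*}{2}.
$$}

{\bf Proof.} Write $X=\Phi(A)$ and $M=\Phi(f(A))$. As $f$ is monotone and convex, $\lambda_j(f(X))\le\lambda_j(M)$ for all $j$, by [1, Theorem 2.4]. Fix $j$ and let $\ell$ be a supporting affine function of $f$ at $x=\lambda_j(X)$. Then $M\ge\ell(X)$, and $2f-\ell$ is nondecreasing. Hence
$$
\lambda_j(2f(X)-M)\le\lambda_j((2f-\ell)(X))=2f(x)-\ell(x)=\lambda_j(f(X))\le\lambda_j(M),
$$
which is (\ref{eig}). \qquad $\Box$\\

If $f$ is convex with Lipschitz constant $\kappa>0$, the proposition applies to $f(t)+3\kappa t$. For the function of Theorem 5.1 it applies to $f(t)+2t$. By Corollary 4.3, the unitary cannot in general be chosen to commute with $A+B$ for this last function.\\

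{\bf References}

{\small
\begin{enumerate}
\item[{[1]}] J. S. Aujla and J.-C. Bourin, Eigenvalue inequalities for convex and log-convex functions, Linear Algebra Appl. 424 (2007) 25--35.
\item[{[2]}] J. Bendat and S. Sherman, Monotone and convex operator functions, Trans. Amer. Math. Soc. 79 (1955) 58--71.
\item[{[3]}] R. Bhatia, Matrix Analysis, Springer, New York, 1997.
\item[{[4]}] J.-C. Bourin, Hermitian operators and convex functions, J. Inequal. Pure Appl. Math. 6 (2005), Article 139.
\item[{[5]}] J.-C. Bourin and E.-Y. Lee, Unitary orbits of Hermitian operators with convex or concave functions, Bull. London Math. Soc. 44 (2012) 1085--1102; arXiv:1109.2384.
\item[{[6]}] M.-D. Choi, A Schwarz inequality for positive linear maps on $C^*$-algebras, Illinois J. Math. 18 (1974) 565--574.
\item[{[7]}] C. Davis, A Schwarz inequality for convex operator functions, Proc. Amer. Math. Soc. 8 (1957) 42--44.
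\item[{[8]}] J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, Comm. Pure Appl. Math. 60 (2007) 654--674.
\item[{[9]}] F. Kraus, \"Uber konvexe Matrixfunktionen, Math. Z. 41 (1936) 18--42.
\item[{[10]}] A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, Proc. Amer. Math. Soc. 133 (2005) 2495--2499.
\item[{[11]}] E. H. Lieb and M. B. Ruskai, Some operator inequalities of the Schwarz type, Adv. Math. 12 (1974) 269--273.
\item[{[12]}] M. P\'alfia, L\"owner's theorem in several variables, J. Math. Anal. Appl. 490 (2020).
\end{enumerate}
}

\end{document}
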